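\documentclass[]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}

\title{Kolmogorov's law and self-similar decay\\ for mixed dyadic models of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the dyadic model with shell ratio $\la$ and Obukhov coefficient $\beta$. For $|\beta|<\la^{1/3}$, we show that every vanishing viscosity limit, with finite-energy data of arbitrary sign, obeys Kolmogorov's law with an exact constant at almost every time. With forcing it converges exponentially to the Kolmogorov fixed point, and without forcing its energy is $O(t^{-2})$. For small $|\beta|$, we classify the self-similar solutions with Kolmogorov scaling and prove that every nonzero unforced limit converges to one of them, as observed numerically by Jeong \cite{J}. The proof uses a second balance law in place of positivity.
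\end{abstract}

\section{Introduction}

The subject of this paper is the long time behavior of the system
\begin{equation}\label{eq:model}
\begin{split}
\frac{da_j}{dt}+\nu\la^{2\alpha j}a_j&=\big(\la^{j}a_{j-1}^2-\la^{j+1}a_ja_{j+1}\big)\\
&\qquad+\beta\big(\la^ja_{j-1}a_j-\la^{j+1}a_{j+1}^2\big)+f\delta_0(j),
\end{split}
\end{equation}
where $j\ge0$ and $a_{-1}\equiv0$. The constants $\la>1$, $\beta\in\mathbb R$, $f\ge0$ and $\alpha>1/3$ are fixed. We are interested in the case $\nu=0$, and the viscosity $\nu>0$ serves to select solutions. The two brackets are the Katz--Pavlovi\'c and the Obukhov nonlinearities. They span the quadratic nearest neighbor interactions with this scaling which formally conserve the energy $|a|^2=\sum_j a_j^2$; see Kiselev and Zlato\v s \cite{KZ}. Kolmogorov's $5/3$ law corresponds to $a_j\approx\mathrm{const}\cdot\la^{-j/3}$. The basic question is whether this law describes general solutions or only special ones.

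For $\beta=0$, non-negative data stay non-negative and send energy only to higher shells, and the theory rests on this fact. Cheskidov, Friedlander and Pavlovi\'c \cite{CFP} proved that for $f>0$ the Kolmogorov fixed point attracts all non-negative solutions. Cheskidov and Friedlander \cite{CF} showed that the mean viscous dissipation has a positive limit as $\nu\to0$, which is the \textit{zeroth law} of turbulence. Regularity is studied in \cite{BMR,CZ} and recently in \cite{Z}. For $f=0$, Barbato, Flandoli and Morandin \cite{BFM} proved that the energy is $O(t^{-2})$, found the \textit{self-similar} solutions $a^*/(t-t_0)$, and conjectured that these attract all other solutions.

For $\beta\ne0$ the energy flux has no sign, and for $\beta>0$ positivity is lost as well; see the survey \cite{CDF}. Jeong and Li \cite{JL} proved finite time blow-up for a range of $\beta>0$. What is known about Kolmogorov's law concerns special solutions.

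\begin{theorem*}[Jeong \cite{J}]
Let $\nu=f=0$. For small $\beta\ge0$, the system \eqref{eq:model} has a positive self-similar solution with $a_j^*\approx\mathrm{const}\cdot\la^{-j/3}$.
\end{theorem*}

Jeong also reports numerical evidence that general solutions approach a self-similar one when $\beta>0$ is small. Metta \cite{M} constructed self-similar solutions for other values of $\beta$. He showed that the forced system has a unique positive finite-energy fixed point for $0<\beta<\la^{1/3}$, and asked whether it attracts the other solutions. We settle both questions for vanishing viscosity limits.

A \textit{Leray solution} is a sequence of $C^1$ functions on $[0,\infty)$ which solves \eqref{eq:model}, has $a(0)\in l^2$, and satisfies
\begin{equation}\label{eq:leray}
\frac12|a(t)|^2+\nu\int_s^t\sum_j\la^{2\alpha j}a_j^2\le\frac12|a(s)|^2+f\int_s^ta_0\qquad\mbox{for all }t\ge s,
\end{equation}
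for $s=0$ and for almost every $s>0$. When $\nu>0$, the Galerkin method gives such a solution for all data in $l^2$. A Leray solution with $\nu=0$ will be called \textit{admissible} if
\begin{equation}\label{eq:adm}
\sup_j\ \la^{2j/3}\int_0^Ta_j^2\,dt<\infty\qquad\mbox{for all }T>0 .
\end{equation}
No sign condition is imposed anywhere. We set $K=\la^{2/3}+\beta\la^{1/3}$.

\begin{theorem}\label{thm:law}
Let $|\beta|<\la^{1/3}$.
\begin{enumerate}
\item[(a)] Any sequence of Leray solutions with viscosities $\nu_n\downarrow0$ and data converging in $l^2$ has a subsequence which converges in $L^2_{\loc}([0,\infty);l^2)$ to an admissible solution with the limiting data.
\item[(b)] Every admissible solution satisfies the Onsager-critical bound
\[
\sup_j\la^{j/3}|a_j|\in L^3_{\loc}(0,\infty).
\]
Its energy is absolutely continuous, and with $\varepsilon=fa_0-\frac12\frac{d}{dt}|a|^2\ge0$ we have
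\begin{equation}\label{eq:law}
\lim_{j\to\infty}\la^{j/3}a_j(t)=\big(\varepsilon(t)/K\big)^{1/3}\qquad\mbox{for almost every }t>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:attr}
Let $|\beta|<\la^{1/3}$ and $\bar a_j=(f/K)^{1/2}\la^{-j/3}$. There are $\kappa,C>0$, depending only on $\la$ and $\beta$, for which the following hold.
\begin{enumerate}
\item[(a)] If $f>0$, every admissible solution satisfies
\[
|a(t)-\bar a|\le e^{-\kappa\sqrt f\,t}\,|a(0)-\bar a|,\qquad \sup_j\Big|\frac{a_j(t)}{\bar a_j}-1\Big|=O\big(e^{-\kappa\sqrt f\,t}\big)\quad\mbox{as }t\to\infty .
\]
\item[(b)] If $f>0$, then $\limsup_{t\to\infty}|a(t)-\bar a|\to0$ as $\nu\downarrow0$, uniformly over all Leray solutions with viscosity $\nu$. If moreover $\alpha\ge1/2$, then with the same uniformity
\[
\limsup_{T\to\infty}\Big|\frac\nu T\int_0^T\sum_j\la^{2\alpha j}a_j^2\,dt-\frac{f^{3/2}}{K^{1/2}}\Big|\longrightarrow0 .
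\]
\item[(c)] If $f=0$, every admissible solution satisfies $|a(t)|\le C/t$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:select}
Let $f=0$. For each $\la>1$ there are $\beta_0,\sigma>0$ with the following property. For $|\beta|<\beta_0$, the nonzero admissible self-similar solutions are exactly $a^{J,\pm}/(t-t_0)$ with $t_0<0$, where the profiles $a^{J,\pm}$ are distinct and are indexed by an integer $J\ge0$ and a sign. Each satisfies $a_j^{J,\pm}\approx\mathrm{const}\cdot\la^{-j/3}$ with a positive constant. For every nonzero admissible solution there are $J$ and a sign such that
\[
\sup_j\ \la^{j/3}\big|t\,a_j(t)-a_j^{J,\pm}\big|=O(t^{-\sigma})\qquad\mbox{as }t\to\infty .
\]
\end{theorem}

Here $J$ is the first shell at which $\la^j|a_j^{J,\pm}|$ is of order one, and $\pm$ is the sign of that entry. The profile $a^{0,+}$ is the branch found in \cite{J}.

\begin{rem}
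For admissible solutions, the range of $\beta$ in Theorem \ref{thm:attr} is sharp. If $|\beta|\ge\la^{1/3}$, then $a_j=(-1/\beta)^j$ is an admissible fixed point of the unforced system, so (c) fails. The forced system has a continuum of admissible fixed points for $\beta>\la^{1/3}$ by \cite{M}, and $\bar a$ does not exist for $\beta\le-\la^{1/3}$. The two thresholds also appear in the physics literature; see \cite{DG} for $\beta>0$ and \cite{BN} for $\beta<0$.
\end{rem}

\begin{rem}
The energy inequality alone is not enough. For $\beta>1/\la$, the sequence $a_{2k}=0$, $a_{2k+1}=f^{1/2}(\beta\la)^{-(k+1)/2}$ is a stationary Leray solution with $\nu=0$ which differs from $\bar a$ when $f>0$. Thus the answer to Metta's question is negative for arbitrary finite-energy solutions, and positive for those selected by viscosity.
\end{rem}

\begin{rem}
We neither prove nor use uniqueness of admissible solutions. The constant $\beta_0$ comes from a compactness argument, and we do not know whether convergence to a self-similar solution holds for all $|\beta|<\la^{1/3}$.
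\end{rem}

The argument runs as follows.

\begin{enumerate}
\item The linear quantity $\sum_j\la^{-j/3}a_j$ satisfies a balance law. Its production term is positive when $\beta<\la^{1/3}$, and its flux along Kolmogorov profiles is positive when $\beta>-\la^{1/3}$. This gives bounds that are uniform in $\nu$. Linear functionals of this kind were used in \cite{CFP,JL}.
\item The main difficulty is to relate the two fluxes at $j=\infty$. We do so by renormalizing the balance of the tail energy and then applying the maximal theorem. The result is a non-negative trace at $j=\infty$, which is \eqref{eq:law}. In the analogy with the Burgers equation \cite{CFS}, this is a strong trace theorem like that of Vasseur \cite{V}.
\item Once the trace is known, the relative energy method of \cite{CFP} applies without positivity. An $\epsilon$-regularity lemma, proved by compactness in the manner of \cite{L}, makes the convergence uniform over all shells.
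\item For $f=0$, we locate a leading shell $J$ and compare with $\beta=0$, where we exhibit a logarithmic Lyapunov function of Volterra type. Its weights $2^{-j}$ are those of the uniqueness proofs in \cite{BFM2,BMR}; see also \cite{Z}.
\end{enumerate}

Theorem \ref{thm:law} is proved in Subsection \ref{sub:law}. The forced and unforced cases are treated in Subsections \ref{sub:forced} and \ref{sub:free}. The proofs of two lemmas are left to the end.

\begin{nota}
We write $c_j\approx d_j$ if $c_j/d_j\to1$. The letters $\kappa$ and $C$ denote small and large positive constants which may change from line to line. Unless stated otherwise, they depend only on $\la$ and $\beta$, and they are uniform for $|\beta|\le\la^{1/3}/2$. Componentwise convergence means locally uniform convergence in time of each component.
\end{nota}

\section{Proof of the Main Results}

\subsection{The Kolmogorov Law}\label{sub:law}

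\begin{step}\label{st:setup}
Set $\mu=\la^{2/3}$, $\g=\beta\la^{-1/3}\in(-1,1)$, $h=1+\g$, $g=\mu f$ and $\nu_j=\nu\la^{(2\alpha-2/3)j}$. In the variables $u_j=\la^{(j+2)/3}a_j$, the system becomes
\begin{equation}\label{eq:u}
\mu^{-j}u_j'+\nu_ju_j=B_j(u)+g\delta_0(j),\qquad B_j(u)=u_{j-1}(u_{j-1}+\g u_j)-u_{j+1}(u_j+\g u_{j+1}).
\end{equation}
Note that $K=\mu h$ and $\|u\|^2:=\sum_{j\ge0}\mu^{-j}u_j^2=\mu^2|a|^2$. We put $d_j=u_{j+1}-u_j$ and
\[
D_N=\sum_{j\ge N}d_j^2,\qquad F_N=u_N^2+D_N,\qquad Z_N=\sum_{k\ge1}\mu^{-k}u_{N+k}^2,\qquad S_N=\sum_{j>N}\mu^{-j}u_j .
\]
The same expressions for another sequence $y$ are written $F_N(y)$, and so on. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
u_{N+k}^2\le(k+1)F_N,\qquad u_{N+1}^2\le\mu Z_N\le CF_N,\qquad\|u\|^2\le CF_0 .
\end{equation}
The first of these shows that \textit{componentwise convergence and a uniform bound on $\int_IF_0$ imply convergence in $L^2(I;\|\cdot\|)$} on a compact interval $I$. We will use this repeatedly.

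Define the two fluxes
\begin{equation}\label{eq:flux}
\begin{split}
\Pi_j&=u_ju_{j+1}(u_j+\g u_{j+1}),\\
G_j&=u_j(u_j+\g u_{j+1})+\frac h2u_{j+1}^2=\frac{3h}2u_j^2+(1+2\g)u_jd_j+\frac h2d_j^2 .
\end{split}
\end{equation}
Expanding both sides, one finds
\begin{equation}\label{eq:local}
u_jB_j(u)=\Pi_{j-1}-\Pi_j,\qquad B_j(u)=G_{j-1}-G_j+\frac{1-\g}2d_j^2 .
\end{equation}
Hence $L_N=\sum_{j=0}^N\mu^{-j}u_j$, which is bounded by $C\|u\|$, satisfies
\begin{equation}\label{eq:L}
L_N'=g+\frac h2u_0^2+\frac{1-\g}2\sum_{j=0}^Nd_j^2-G_N-\sum_{j=0}^N\nu_ju_j .
\end{equation}
For a Leray solution, $\|u\|$ is locally bounded. If $\nu=0$, integrating \eqref{eq:L} shows that \eqref{eq:adm} implies $F_0\in L^1_{\loc}[0,\infty)$. The converse follows in the same way, since $G_N\ge hu_N^2-Cd_N^2$. Thus \textit{an inviscid Leray solution is admissible if and only if $F_0\in L^1_{\loc}[0,\infty)$.}
\end{step}

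\begin{step}\label{st:visc}
We prove Theorem \ref{thm:law}(a). Here constants may depend on $\alpha$. Let $0<\nu<1$, put $\mathcal D=\sum_j\nu_ju_j^2$, and let $N$ be the first index with $\nu_N\ge1$. Since $\nu_j$ grows geometrically, $\sum_{j\le N}\nu_j\le C$ and $\sum_{j\ge N}u_j^2\le\mathcal D$. Therefore
\[
|G_N|+D_{N+1}\le C\mathcal D,\qquad\Big|\sum_{j\le N}\nu_ju_j\Big|\le C\mathcal D^{1/2},
\]
and \eqref{eq:L} gives
\begin{equation}\label{eq:visc}
L_N'\ge\kappa F_0-C(1+\mathcal D).
\end{equation}
The energy inequality bounds $\sup_{[0,T]}\|u\|$ and $\int_0^T\mathcal D$ uniformly in $\nu$. So $\int_0^TF_0$ is uniformly bounded too.

By the Arzel\`a--Ascoli theorem, a subsequence converges componentwise to a solution with $\nu=0$. By Step \ref{st:setup} it converges in $L^2_{\loc}$, and after a further extraction it converges in norm at almost every time. Hence \eqref{eq:leray} passes to the limit. By Fatou's lemma the limit has $F_0\in L^1_{\loc}[0,\infty)$, so it is admissible.
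\end{step}

\begin{step}\label{st:renorm}
From now on $u$ is admissible. Let $\mathcal G\ni0$ be the set of times $s$ for which \eqref{eq:leray} holds. The function
\[
e(t)=\frac12\|u(0)\|^2-\frac12\|u(t)\|^2+g\int_0^tu_0
\]
is non-decreasing on $\mathcal G$, so its distributional derivative $e'$ is a non-negative measure.

On bounded intervals, $u_N$ is bounded in $L^2$ and $d_N\to0$ in $L^2$. Thus $G_N-\frac{3h}2u_N^2\to0$ in $L^1$. By \eqref{eq:L}, the integral $\int_s^tu_N^2$ then converges, locally uniformly in $s$ and $t$, to $m([s,t])$ for a non-atomic measure $m\ge0$. Summing \eqref{eq:local}, we get for $N\ge0$, in the sense of distributions,
\begin{equation}\label{eq:bal}
\frac12\mu^{-N}Z_N'=\Pi_N-e',\qquad S_N'=G_N+\frac{1-\g}2D_{N+1}-\frac{3h}2m .
\end{equation}
The same holds for $N=-1$ after adding $gu_0$ and $g$ to the respective right hand sides. Since $B_N$ vanishes on constant sequences, we also have for $N\ge1$
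\begin{equation}\label{eq:slow}
|\mu^{-N}u_N'|\le C\big(|u_N|D_{N-1}^{1/2}+D_{N-1}\big),
\end{equation}
and the right hand side tends to zero in $L^1_{\loc}[0,\infty)$.

\begin{claim}
The measure $m$ has a density in $L^{3/2}(0,T)$ for every $T$.
\end{claim}

Given $c>0$, consider $\Phi(x,z)=xz/(c^2+x^2+z)$ for $z\ge0$. It satisfies
\[
|\Phi|\le|x|,\qquad|\Phi_x|\le1,\qquad\Phi_z=\frac{x(c^2+x^2)}{(c^2+x^2+z)^2},\qquad|\Phi_z|\le\frac{|x|}{c^2+x^2+z}\le\frac1{2c}.
\]
We evaluate $\Phi$ at $(u_N,Z_N)$. With constants independent of $c$,
\begin{equation}\label{eq:coer}
\Phi_z\Pi_N\ge\kappa u_N^2-C(c^2+D_N).
\end{equation}
To see this, fix a small $\theta>0$. If $c^2+D_N\le\theta u_N^2$, then $\Pi_N/u_N^3\ge h/2$ and $c^2+u_N^2+Z_N\le Cu_N^2$, so $\Phi_z\Pi_N\ge\kappa u_N^2$. Otherwise $u_N^2\le(c^2+D_N)/\theta$, and it suffices to note that $|\Pi_N|\le C|u_N|(u_N^2+Z_N)$ implies $|\Phi_z\Pi_N|\le Cu_N^2$.

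On $\mathcal G$ the function $\mu^{-N}Z_N+2e$ agrees with a primitive of $2\Pi_N$. The chain rule for functions of bounded variation therefore gives, for $s<t$ in $\mathcal G$,
\[
2\int_s^t\Phi_z\Pi_N\le\mu^{-N}\big(|u_N(s)|+|u_N(t)|\big)+\int_s^t|\mu^{-N}u_N'|+\frac{e(t)-e(s)}c .
\]
The first two terms on the right vanish as $N\to\infty$, by $|u_N|\le\mu^{N/2}\|u\|$ and \eqref{eq:slow}. Together with \eqref{eq:coer}, this yields $m([s,t])\le Cc^2(t-s)+C(e(t)-e(s))/c$. Optimizing in $c$,
\[
(t-s)\Big(\frac{m([s,t])}{t-s}\Big)^{3/2}\le C\big(e(t)-e(s)\big).
\]
Hence, for $T\in\mathcal G$, the piecewise averages of $m$ over partitions of $[0,T]$ by points of $\mathcal G$ are bounded in $L^{3/2}$. They converge weakly to $m$ as the mesh tends to zero, and the claim follows.
\end{step}

\begin{step}\label{st:max}
We now bound all shells by the maximal function of $m$. Let $q=0$ if $\g\ge-1/2$ and $q=-\g$ otherwise, and set $\Lambda_N=(1-q)\sum_{k\ge0}q^kS_{N+k}$. Then
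\begin{equation}\label{eq:Lambda}
|\Lambda_N|\le C\mu^{-N}Z_N^{1/2},\qquad\Lambda_N'\ge\kappa F_N-3m
\end{equation}
for $N\ge0$, and also for $N=-1$ if $g=0$. The first bound is the Cauchy--Schwarz inequality. For the second, \eqref{eq:bal} gives
\[
\Lambda_N'+\frac{3h}2m=(1-q)\sum_{k\ge0}q^kG_{N+k}+\frac{1-\g}2\sum_{k\ge1}(1-q^k)d_{N+k}^2 .
\]
If $\g\ge-1/2$, then $\g^2<2h$, so $G_N$ is a positive definite form in $(u_N,u_{N+1})$ and we are done. If $\g<-1/2$, we substitute
\[
G_j=\Big(1+\frac\g2\Big)u_j^2+\Big(\frac12+\g\Big)u_{j+1}^2-\frac\g2d_j^2 .
\]
The coefficient of $u_{N+k}^2$ is $(1-q)q^{k-1}(1-\g^2)/2>0$ for $k\ge1$. The coefficients of $u_N^2$ and of all $d_j^2$ with $j\ge N$ are bounded below by a positive constant. This proves \eqref{eq:Lambda}.

Testing \eqref{eq:Lambda} with $\psi^2$, where $\psi\in C_c^\infty(0,\infty)$, and using $Z_N\le CF_N$ and Young's inequality, we obtain
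\[
\int\psi^2F_N\le C\int\psi^2m+C\mu^{-2N}\int(\psi')^2 .
\]
Let $m^*$ be the Hardy--Littlewood maximal function of $m1_{[0,2T]}$. It belongs to $L^{3/2}$ by Step \ref{st:renorm}. For $t\le T$ and $0<r\le t/2$, a cutoff $\psi$ supported in $(t-2r,t+r)$ gives
\[
A:=\frac1r\int_{t-r}^tF_N\le C\big(m^*(t)+(\mu^Nr)^{-2}\big).
\]
On the other hand, $e'\ge0$ and $|\Pi_N|\le CZ_N^{1/2}F_N$. So \eqref{eq:bal} implies
\[
Z_N(t)^{1/2}\le Z_N(s)^{1/2}+C\mu^N\int_s^tF_N\qquad\mbox{for }s<t\mbox{ in }\mathcal G .
\]
Averaging over $s\in[t-r,t]$, we get $Z_N(t)^{1/2}\le C(A^{1/2}+\mu^NrA)$. The choice $r=\mu^{-N}(m^*(t)+4t^{-2})^{-1/2}$ leads to
\[
u_{N+1}(t)^2\le\mu Z_N(t)\le C\big(m^*(t)+t^{-2}\big)
\]
for all $N\ge0$ and almost every $t\le T$. Hence $\sup_j|u_j|\in L^3_{\loc}(0,\infty)$.
\end{step}

\begin{step}\label{st:trace}
By \eqref{eq:bal}, $\Pi_N\to e'$ in distributions. By Step \ref{st:max}, the $\Pi_N$ are dominated by a locally integrable function. So $e'\in L^1_{\loc}(0,\infty)$.

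Take $t>0$ at which $\sup_j|u_j|$ and $D_0$ are finite, and which is a Lebesgue point of $e'$ and of every $D_M$. Almost every $t$ has these properties. We evaluate all quantities at time $t+\mu^{-N}s$ and regard them as functions of $s\in[0,1]$. For every $M$ we have $\limsup_N\int_0^1D_{N-1}\,ds\le D_M(t)$, and therefore $\int_0^1D_{N-1}\,ds\to0$. By \eqref{eq:slow} and Gronwall's inequality, $u_N-u_N(t)\to0$ uniformly in $s$. Moreover,
\[
\Big|Z_N-\frac{u_N^2}{\mu-1}\Big|\le C\big(|u_N|D_N^{1/2}+D_N\big),\qquad|\Pi_N-hu_N^3|\le C\big(u_N^2|d_N|+|u_N|d_N^2\big).
\]
It follows that $Z_N-u_N(t)^2/(\mu-1)$, $\Pi_N-hu_N(t)^3$ and $e'-e'(t)$ all tend to zero in $L^1(0,1)$. The first identity in \eqref{eq:bal} reads $dZ_N/ds=2(\Pi_N-e')$. Testing it with a function in $C_c^\infty(0,1)$ of integral one, we conclude that $hu_N(t)^3\to e'(t)$.

Thus $u_\infty=\lim_Nu_N$ exists almost everywhere and, by domination, in $L^3_{\loc}(0,\infty)$. We have shown that
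\begin{equation}\label{eq:trace}
u_\infty\ge0,\qquad e'=hu_\infty^3,\qquad m=u_\infty^2 .
\end{equation}
Letting $N\to\infty$ in the energy identity for the shells $j\le N$ gives $e(t)-e(s)=\int_s^thu_\infty^3$ for \textit{all} $0<s<t$. The energy is continuous at $t=0$ by \eqref{eq:leray} and Fatou's lemma, so it is absolutely continuous. Since $e'=\mu^2\varepsilon$, the relation \eqref{eq:trace} gives \eqref{eq:law}. Theorem \ref{thm:law} is proved.
\end{step}

\subsection{The Case of $f>0$}\label{sub:forced}

\begin{step}
For a constant $c>0$, let $H_N=\frac12\sum_{j>N}\mu^{-j}(u_j-c)^2$. Up to an additive constant, this is $\frac12\mu^{-N}Z_N-cS_N$. By \eqref{eq:bal} and \eqref{eq:trace},
\begin{equation}\label{eq:rel}
H_N'=R_N-\frac{c(1-\g)}2D_{N+1}-h(u_\infty-c)^2\Big(u_\infty+\frac c2\Big)\le R_N-\frac{c(1-\g)}2D_{N+1},
\end{equation}
where
\[
R_N=(u_{N+1}-c)\Big(u_N(u_N+\g u_{N+1})-\frac{hc}2(u_{N+1}+c)\Big)\qquad(N\ge0).
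\]
This polynomial vanishes to second order at $u_N=u_{N+1}=c$. For $N=-1$, the product $u_N(u_N+\g u_{N+1})$ is to be replaced by $g$.

The fixed point $\bar a$ corresponds to $u_j\equiv c=(g/h)^{1/2}$. For this $c$ we have $R_{-1}=-\frac{hc}2(u_0-c)^2$. By \eqref{eq:CS},
\[
\frac d{dt}\|u-c\|^2\le-\kappa cF_0(u-c)\le-\kappa c\|u-c\|^2 .
\]
This is the first estimate of Theorem \ref{thm:attr}(a). The second one follows from the case $N=0$ of the next lemma, whose proof we postpone.

\begin{lemma}\label{lem:reg}
Let $u$ be admissible, with $g\ge0$. For $N\ge0$ and $t_1>\mu^{-N}$, set
\[
X_N(c)=\sup_{t_1-\mu^{-N}\le t\le t_1}\Big(\sum_{k\ge0}\mu^{-k}\big(u_{N+k}(t)-c\big)^2\Big)^{1/2}.
\]
For each $c>0$ there are $\epsilon_0,C>0$, depending only on $\la,\g,c$, such that $X_N(c)\le\epsilon_0$ implies $\sup_{j\ge N}|u_j(t_1)-c|\le CX_N(c)$.
\end{lemma}
\end{step}

\begin{step}
We prove Theorem \ref{thm:attr}(b). Constants may now depend on $\alpha$ and $g$. Let $u$ be a Leray solution with $0<\nu<1$, and take $N$ as in Step \ref{st:visc}. For a small fixed $\theta>0$, the energy inequality and \eqref{eq:visc} show that $W=\frac12\|u\|^2-\theta L_N$ satisfies
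\[
W(t)-W(s)\le\int_s^t(C-\kappa F_0)
\]
whenever \eqref{eq:leray} holds. Also $\frac14\|u\|^2-C\le W\le C(1+F_0)$. Hence $\|u(t)\|\le C$ and $\int_t^{t+1}F_0\le C$ for all large $t$, with $C$ independent of $\nu$ and of the solution.

Suppose the first assertion fails. Then there are solutions $u^n$ with $\nu_n\to0$ which, after translation in time, obey these bounds on $[-n,\infty)$ and have $\|u^n(0)-c\|\ge\epsilon>0$. As in Step \ref{st:visc}, a subsequence converges to a bounded solution on $\mathbb R$ which is admissible from almost every initial time. By part (a), this solution is identically $c$. The energy inequality gives $\limsup_n\|u^n(0)\|^2\le\|c\|^2+C|s|$ for almost every $s<0$. Together with componentwise convergence, this implies $\|u^n(0)-c\|\to0$, a contradiction.

If $\alpha\ge1/2$, then $|\Pi_j|\le C\la^j|a|(a_j^2+a_{j+1}^2)$ tends to zero in $L^1_{\loc}$ as $j\to\infty$, so \eqref{eq:leray} is an equality. The mean dissipation on $[0,T]$ therefore differs from the mean of $fa_0$ by $o(1)$ as $T\to\infty$. Since $f\bar a_0=f^{3/2}K^{-1/2}$, the second assertion follows from the first.
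\end{step}

\subsection{The Case of $f=0$}\label{sub:free}

\begin{step}
We start with a decay estimate for tails, valid for all $|\g|<1$.

\begin{claim}
Let $N\ge-1$, and suppose that $t\mu^N|u_N(t)|\le1$ for all $t>0$. Then
\begin{equation}\label{eq:tail}
Z_N(t)+\frac1t\int_{t/2}^tF_N\le C(\mu^Nt)^{-2}\qquad\mbox{for all }t>0 .
\end{equation}
\end{claim}

The hypothesis is empty for $N=-1$, and that case is Theorem \ref{thm:attr}(c).

Replacing $u_j(s)$ by $\mu^Nt\,u_{N+j}(ts)$, which preserves \eqref{eq:bal}, \eqref{eq:Lambda} and \eqref{eq:trace}, we may assume $N=0$ and $t=1$. Put $Y=(1+Z_0)^{1/2}$. On $[1/4,1]$ we have $|u_0|\le4$, hence $|\Pi_0|\le CY^2$. For small $\theta>0$, the function $W=Y-\theta\Lambda_0$ lies between $Y/2$ and $2Y$, and
\[
W'\le CY-\frac{hu_\infty^3}Y+3\theta u_\infty^2-\theta\kappa Z_0\le CY+\frac{4\theta^3}{h^2}Y^2-\theta\kappa(Y^2-1).
\]
In the second inequality we maximized over $u_\infty\ge0$. Fixing $\theta$ small enough, we get $W'\le C-\kappa W^2$. So $W\le C$ on $[1/2,1]$, whatever its value at time $1/4$. This bounds $Z_0$. Now \eqref{eq:bal} bounds $\int_{1/2}^1u_\infty^3$, and then \eqref{eq:Lambda} bounds $\int_{1/2}^1F_0$.
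\end{step}

\begin{step}\label{st:profiles}
Next we construct the profiles. We assume $|\g|\le1/2$, so that constants depend only on $\la$. Given $J\ge0$, put
\[
\tau=\ln t,\qquad x_j(\tau)=\mu^Jt\,u_{J+j}(t),\qquad b_j=\mu^jx_j,
\]
with $x_j=0$ for $j<-J$. Primes now denote derivatives in $\tau$. For $j\ge-J$,
\begin{equation}\label{eq:x}
x_j'=x_j+\mu^jB_j(x),
\end{equation}
or equivalently
\begin{equation}\label{eq:b}
b_j'=\big(1+\g\mu b_{j-1}-\mu^{-1}b_{j+1}\big)b_j+\mu^2b_{j-1}^2-\g\mu^{-2}b_{j+1}^2 .
\end{equation}
Self-similar profiles are the equilibria of \eqref{eq:x}.

For $\g=0$ we need the profile of \cite{BFM}, and we include a short construction valid for every $\la$. Given $\om_0>0$, define
\[
\om_{-1}=0,\qquad\om_{j+1}=\mu^{-j}+\om_{j-1}^2/\om_j\quad(j\ge0),
\]
so that $\om_1=1$. If $\om_{j+1}<\om_j$, then $\om_{j+2}>\om_j>\om_{j+1}$, and
\[
\om_{j+3}=\mu^{-j-2}+\om_{j+1}^2/\om_{j+2}<\mu^{-j-1}+\om_j^2/\om_{j+1}=\om_{j+2}.
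\]
Hence all indices $j$ with $\om_{j+1}<\om_j$ have the same parity. The values of $\om_0$ for which there is an even such index, and those for which there is an odd one, form disjoint open sets. The first set contains $(1,\infty)$. The second contains all small $\om_0$, since $\om_2=\mu^{-1}+\om_0^2$. By connectedness, some $\om_0$ lies in neither set. We fix this value, and then
\begin{equation}\label{eq:omega}
0<\om_0\le1,\qquad0\le\om_{j+1}-\om_j\le\mu^{-j}\quad(j\ge0).
\end{equation}
Both sequences $\om^\pm=(\pm\om_0,\om_1,\om_2,\dots)$, extended by zero to $j<0$, are equilibria for $\g=0$. The linearization of \eqref{eq:x} at $\om^\pm$ is, for $j\ge0$,
\[
(\mathcal Ay)_j=-p_jy_j+\mu^j\big(2\om^\pm_{j-1}y_{j-1}-\om^\pm_jy_{j+1}\big),\qquad p_j=\mu^j\om_{j+1}-1 .
\]
Here $p_0=0$ and $p_j>0$ for $j\ge1$. The off-diagonal terms cancel in the weighted sum
\begin{equation}\label{eq:skew}
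\sum_{j=0}^N(2\mu)^{-j}y_j(\mathcal Ay)_j=-\sum_{j=1}^N(2\mu)^{-j}p_jy_j^2-2^{-N}\om^\pm_Ny_Ny_{N+1}.
\end{equation}

Let $\mathcal Y$ be the Banach space of sequences on $\mathbb Z$ with the norm
\[
\|x\|_{\mathcal Y}=\sup_{j\le0}\mu^j|x_j|+\sup_{j\ge0}\mu^j|x_{j+1}-x_j| .
\]
Define $\mathcal R_\g:\mathcal Y\to l^\infty(\mathbb Z)$ by taking as its $j$th entry the right hand side of \eqref{eq:x} for $j\ge0$, that of \eqref{eq:b} for $-J\le j<0$, and $b_j$ for $j<-J$. Since $B_j(x)$ is a sum of products of an entry and a difference of neighboring entries, $\mathcal R_\g$ is a continuous quadratic polynomial. It is affine in $\g$, its bounds are uniform in $J$, and $\mathcal R_0(\om^\pm)=0$.

We check that the derivative of $\mathcal R_0$ at $\om^\pm$ is invertible, uniformly in $J$. It is block diagonal. On $(b_j)_{j<0}$ it is diagonal, with entries equal to $1$ or to $1\mp\om_0/\mu>0$. On the indices $j\ge0$ it is $\mathcal A$, and for $j\ge1$
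\[
(\mathcal Ay)_j=-\mu^j\big(2\om^\pm_{j-1}(y_j-y_{j-1})+\om_j(y_{j+1}-y_j)\big)+O(1)\,y_j
\]
by \eqref{eq:omega}. Use the coordinates $y_0$ and $z_j=\mu^j(y_{j+1}-y_j)$. The map $(y_0,z)\mapsto(y_j)_{j\ge0}$ is compact from $l^\infty$ to $l^\infty$, and $\om_j\to\om_\infty>0$. So $\mathcal A$ is a compact perturbation of
\[
(y_0,z)\mapsto\big(y_0,\ -\om_\infty(2\mu z_{j-1}+z_j)_{j\ge1}\big),
\]
which is invertible by a Neumann series. If $\mathcal Ay=0$, then \eqref{eq:skew} gives $y_j=0$ for $j\ge1$, and the equation for $j=1$ gives $y_0=0$. By the Fredholm alternative, $\mathcal A$ is invertible.

The implicit function theorem now provides, for $|\g|$ small independently of $J$, equilibria $\bar x=\bar x^{J,\pm}$ of \eqref{eq:x} with
\begin{equation}\label{eq:xbar}
\|\bar x-\om^\pm\|_{\mathcal Y}\le C|\g| .
\end{equation}
In particular $|\bar x_j-\bar x_\infty|\le C\mu^{-j}$ for $j\ge-1$, with a limit $\bar x_\infty\ge1/2$. We let $a^{J,\pm}$ be the corresponding profiles. By \eqref{eq:xbar} they are distinct and have Kolmogorov scaling, and $a^{J,\pm}/(t-t_0)$ is admissible for $t_0<0$.
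\end{step}

\begin{step}\label{st:lead}
Let $u$ be a nonzero admissible solution. To find its leading shell we use the following elementary fact: if $y$ is bounded and $y'=\rho y+\phi$ on $[\tau,\infty)$ with $\rho\ge\rho_0>0$, then
\begin{equation}\label{eq:back}
|y(\tau)|\le\rho_0^{-1}\sup_{[\tau,\infty)}|\phi| .
\end{equation}
Set $\eta=\min\{\om_0/2,\ 1/(4\mu^2+4)\}$ and $P_j=\sup_{t>0}t\mu^j|u_j(t)|$. When $|b_{j\pm1}|\le\eta$, the coefficient of $b_j$ in \eqref{eq:b} is at least $1/2$. If $P=\sup_jP_j$ were at most $\eta$, then \eqref{eq:back} would give $P\le2(\mu^2+1)\eta P\le P/2$, and $u$ would vanish. So we may define
\[
J=\min\{j:P_j>\eta\},
\]
and we use this $J$ in the definition of $x$. Then $|b_j|\le\eta$ for all $j<0$ and all $\tau$, while $|x_0|>\eta$ at some time. By \eqref{eq:tail} with $N=J-1$,
\begin{equation}\label{eq:apriori}
\|x(\tau)\|\le A,\qquad\int_\tau^{\tau+1}F_0(x)\le A\qquad\mbox{for all }\tau\in\mathbb R,
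\end{equation}
where $A$ depends only on $\la$. Recall that $\|\cdot\|$ involves only the indices $j\ge0$. Also, \eqref{eq:back} shows that $Q=\sup_{j\le-2}\sup_\tau|b_j|$ satisfies $Q\le2\mu^2\eta Q+2|\g|\eta^2$. Hence $Q\le4|\g|\eta^2$.

We need the following statement about $\g=0$, whose proof is also postponed.

\begin{lemma}\label{lem:zero}
Let $A,\zeta>0$. Consider solutions $(x_j)_{j\ge0}$ of \eqref{eq:x} on $\mathbb R$, with $\g=0$ and $x_{-1}=0$, which satisfy \eqref{eq:apriori} and $\pm x_0(0)\ge\zeta$. For each $j$ we have $x_j(\tau)\to\om_j^\pm$ as $\tau\to\infty$, uniformly over all such solutions.
\end{lemma}

Take any sequence $\g_n\to0$, any nonzero admissible solutions with these parameters, and any time translates $x^n$ of their rescalings. A subsequence converges componentwise on $\mathbb R$. The limit $x$ satisfies \eqref{eq:apriori}, vanishes for $j\le-2$, and solves \eqref{eq:x} with $\g=0$ for $j\ge-1$. If $x_{-1}\not\equiv0$, then Lemma \ref{lem:zero} applies, with a larger $A$, to a time translate of $(\mu^{-1}x_{j-1})_{j\ge0}$. It gives $|b_{-1}|\to\om_0$, contrary to $|b_{-1}|\le\eta$. Therefore $x_{-1}\equiv0$, and Lemma \ref{lem:zero} applies to $x$ itself whenever $x_0(0)\ne0$.

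Arguing by contradiction, we deduce the following. For every $\epsilon\in(0,\eta)$ and every integer $k$, there are $T,\g_1>0$ such that for $|\g|\le\g_1$:
\begin{enumerate}
\item[(i)] $|b_j(\tau)|\le\epsilon$ for all $j<0$ and all $\tau$;
\item[(ii)] if $\pm x_0(\tau)\ge\eta$, then $|x_j-\om_j^\pm|\le\epsilon$ on $[\tau+T,\tau+2T]$ for $0\le j\le k$.
\end{enumerate}
By the definition of $J$, the hypothesis of (ii) holds at some time $\tau$ and for some sign, which we now fix. Since $\om_0-\epsilon\ge\eta$, it holds again at $\tau+T$. By induction, the conclusion of (ii) holds on $[\tau+T,\infty)$.

Put $w=x-\bar x^{J,\pm}$. We use (i) and (ii) for $j\le k$, the bounds \eqref{eq:CS} and \eqref{eq:apriori} for $j>k$, and \eqref{eq:xbar}. The result is that, uniformly over all nonzero admissible solutions,
\begin{equation}\label{eq:near}
\limsup_{\tau\to\infty}\Big(\int_{\tau-1}^\tau\|w\|^2+\sup_{j<0}\mu^j|w_j(\tau)|\Big)\longrightarrow0\qquad\mbox{as }\g\to0 .
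\end{equation}
\end{step}

\begin{step}
We derive an energy inequality for $w$. The linearization of $B$ at the constant sequence $1$ is
\[
(\mathcal Ly)_j=-(2+\g)(y_j-y_{j-1})-(1+2\g)(y_{j+1}-y_j),
\]
and summation by parts gives
\begin{equation}\label{eq:lin}
\begin{split}
\sum_{j=n}^Ny_j(\mathcal Ly)_j&=(2+\g)y_{n-1}y_n-\frac{1-\g}2\Big(y_n^2+\sum_{j=n}^{N-1}(y_{j+1}-y_j)^2\Big)\\
&\qquad-\frac{3h}2y_N^2-(1+2\g)y_N(y_{N+1}-y_N).
\end{split}
\end{equation}
Since $|\bar x_j-\bar x_\infty|\le C\mu^{-j}$, we have for $j\ge0$
\[
\mu^{-j}w_j'=B_j(w)+\bar x_\infty(\mathcal Lw)_j+O\big(\mu^{-j}(|w_{j-1}|+|w_j|+|w_{j+1}|)\big).
\]
Multiply by $w_j$, sum over $0\le j\le N$, and apply \eqref{eq:local} and \eqref{eq:lin}. The boundary terms at $j=0$ are at most $C(w_{-1}^2+w_0^2)$, because $w_{-1}$ and $w_0$ are bounded. By Step \ref{st:trace}, $x_N\to x_\infty\ge0$ in $L^3_{\loc}$. So the boundary terms at $j=N$ converge in $L^1_{\loc}$ to
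\[
-hw_\infty^3-\frac{3h}2\bar x_\infty w_\infty^2=-hw_\infty^2\Big(x_\infty+\frac{\bar x_\infty}2\Big)\le0 .
\]
We conclude that
\begin{equation}\label{eq:w}
\frac d{d\tau}\|w\|^2+\kappa F_0(w)\le C\big(\|w\|^2+w_{-1}^2\big),\qquad\|w(\tau)\|^2\le C\int_{\tau-1}^\tau\big(\|w\|^2+w_{-1}^2\big),
\end{equation}
the second inequality being a consequence of the first. Define
\[
M(\tau)=\sup_{s\ge\tau}\Big(\|w(s)\|+\sup_{j<0}\mu^j|w_j(s)|\Big).
\]
By \eqref{eq:near} and \eqref{eq:w}, $\lim_{\tau\to\infty}M(\tau)$ tends to zero with $\g$, uniformly in the solution.
\end{step}

\begin{step}
It remains to pass from smallness to decay.

\begin{claim}
There are $\epsilon,T>0$, depending only on $\la$, such that $|\g|\le\epsilon$ and $M(\tau)\le\epsilon$ imply $M(\tau+T)\le M(\tau)/2$.
\end{claim}

First consider $-J\le j<0$. Subtracting \eqref{eq:b} for $x$ and for $\bar x$, we find that $y=\mu^jw_j$ solves $y'=\rho y+\phi$ with $\rho=1+\g\mu b_{j-1}-\mu^{-1}b_{j+1}$. By \eqref{eq:xbar}, on $[\tau,\infty)$ we have $|\phi|\le C(|\g|+M(\tau))M(\tau)$ and $\rho\ge1-\om_0/\mu-C\epsilon$. The last quantity is positive for small $\epsilon$. So \eqref{eq:back} gives
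\begin{equation}\label{eq:low}
\sup_{s\ge\tau}\ \sup_{j<0}\mu^j|w_j(s)|\le C\big(|\g|+M(\tau)\big)M(\tau).
\end{equation}

Suppose the claim fails with $\epsilon=1/n$ and $T=n$ for every $n$. Divide the corresponding $w$ by $M(\tau)$ and translate in time. By \eqref{eq:low}, we obtain functions $y^n$ with $\|y^n\|\le1$ on $[-n,\infty)$, with $y^n_{-1}\to0$ uniformly there, and with $\|y^n(0)\|\ge1/3$ for large $n$. Along a subsequence the sign $\pm$ is constant and $y^n$ converges componentwise to a solution of $y'=\mathcal Ay$ on $\mathbb R$ with $\|y\|\le1$. The first inequality in \eqref{eq:w} bounds $\int_s^{s+1}F_0(y^n)$, so the convergence holds in $L^2_{\loc}$ and $F_0(y)\in L^1_{\loc}$. The second inequality then shows that $y\not\equiv0$.

On the other hand, \eqref{eq:skew} and \eqref{eq:CS} show that $W=\sum_{j\ge0}(2\mu)^{-j}y_j^2$ satisfies
\[
W'=-2\sum_{j\ge1}(2\mu)^{-j}p_jy_j^2 .
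\]
As $W$ is bounded, $y_j\in L^2(\mathbb R)$ for $j\ge1$. Any componentwise limit of translates $y(s+\cdot)$ with $s\to-\infty$ therefore vanishes for $j\ge1$. By the equation for $j=1$, it vanishes for $j=0$ as well. The series for $W$ converges uniformly, so $W(s)\to0$ as $s\to-\infty$. Since $W$ is non-increasing, $y\equiv0$. This contradiction proves the claim.

For small $|\g|$ we thus have $M(\tau)=O(e^{-\sigma_1\tau})$ with $\sigma_1=(\ln2)/T$. In other words, $\|tu(t)-u^*\|=O(t^{-\sigma_1})$, where $u^*_j=\la^{(j+2)/3}a_j^{J,\pm}=u_\infty^*+O(\mu^{-j})$. We apply Lemma \ref{lem:reg} to the admissible solution $s\mapsto tu(ts)$, with $t_1=1$ and $c=u^*_\infty$. For large $t$ and $N$,
\[
X_N(c)=O\big(\mu^{-N}+\mu^{N/2}t^{-\sigma_1}\big).
\]
Choose $N$ so that $\mu^{3N/2}$ is comparable to $t^{\sigma_1}$. The lemma gives $|tu_j(t)-u_j^*|=O(t^{-2\sigma_1/3})$ uniformly in $j\ge N$. For $j<N$ the same bound follows from $|y_j|\le\mu^{j/2}\|y\|$. This is the convergence in Theorem \ref{thm:select}, with $\sigma=2\sigma_1/3$. Applied to a self-similar solution, it shows that there are no other admissible profiles.
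\end{step}

We finish with the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Constants depend on $\la,\g,c$. It suffices to find an integer $k$ and $\epsilon_1>0$ such that, for every $N$ and every $c'\in[c/2,2c]$,
\begin{equation}\label{eq:improve}
X_N(c')\le\epsilon_1\quad\Longrightarrow\quad X_{N+k}(c'')\le\tfrac12X_N(c'),\qquad\mbox{where }c''=u_{N+k}(t_1).
\end{equation}
Indeed, $|u_j(t_1)-c'|\le\mu^{k/2}X_N(c')$ for $N\le j\le N+k$. So if $\epsilon_0$ is small, \eqref{eq:improve} can be iterated with all the constants staying in $[c/2,2c]$, and summing a geometric series gives the lemma.

Passing to $u_{N+j}(t_1+\mu^{-N}t)$, we may assume that $N=0$ and $t_1=0$. We use only \eqref{eq:rel} and the equations with $j\ge1$. Suppose that \eqref{eq:improve} fails for some $k\ge2$ with $\mu^k\ge4$, along solutions $u^n$ and constants $c_n\to c'$ with $0<\epsilon_n:=X_0(c_n)\to0$. Set $y^n=(u^n-c_n)/\epsilon_n$. Then $\|y^n\|\le1$ on $[-1,0]$, and \eqref{eq:rel} gives $\int_{-1}^0D_1(y^n)\le C$. Along a subsequence, $(y^n_j)_{j\ge1}$ converges componentwise and in $L^2(-1,0;\|\cdot\|)$ to a limit $y$ with
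\[
|y_j'|\le C\mu^{3j/2}\quad(j\ge1),\qquad\mu^{-j}y_j'=c'(\mathcal Ly)_j\quad(j\ge2),\qquad D_1(y)\in L^1(-1,0).
\]

We show that $y$ is regular. For $0<\theta<1/4$, the difference quotient $v=(y-y(\cdot-\theta))/\theta$ solves the same linear equations on $[-3/4,0]$. It satisfies $|v_j|\le C\mu^{3j/2}$ and $D_1(v)\in L^1$. In \eqref{eq:lin} for $v$, the last two terms together are at most $C(v_{N+1}-v_N)^2$, which tends to zero in $L^1$. Hence $E=\sum_{j\ge2}\mu^{-j}v_j^2$ satisfies $E'\le C-\kappa F_2(v)$ in integrated form. Splitting the sum at an index $i$ and using \eqref{eq:CS}, we get
\[
E\le C\mu^{2i}+C\mu^{-i/2}F_2(v)\qquad\mbox{for every }i\ge0 .
\]
Optimizing in $i$ gives $E\le C(1+F_2(v))^{4/5}$. Thus $E'\le C-\kappa E^{5/4}$, and so $E\le C$ on $[-1/2,0]$, uniformly in $\theta$. Letting $\theta\to0$, we obtain on this interval, for $j\ge2$,
\[
|y_j'|\le C\mu^{j/2},\qquad\big|(2+\g)(y_j-y_{j-1})+(1+2\g)(y_{j+1}-y_j)\big|\le C\mu^{-j/2}.
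\]
Now $|1+2\g|<2+\g$, and $y_{j+1}-y_j\to0$ at almost every time. Solving the recursion from $j=\infty$ yields $|y_j-y_{j-1}|\le C\mu^{-j/2}$ for $j\ge2$, at almost every time and then by continuity at all times in $[-1/2,0]$. Consequently, with $C$ independent of $k$,
\begin{equation}\label{eq:flat}
|y_j(t)-y_k(0)|\le C\mu^{-k/2}\qquad\mbox{for }j\ge k-1,\quad-2\mu^{-k}\le t\le0 .
\end{equation}

After a further extraction, there is $s\in(-2\mu^{-k},-\mu^{-k})$ at which $(y_j^n(s))_{j\ge1}$ converges in norm. Integrate \eqref{eq:rel} from $s$, with $N=k-1$ and the constant $c''=u_k^n(0)$. This gives
\[
X_k(c'')^2\le\sum_{j\ge k}\mu^{k-j}\big(u^n_j(s)-c''\big)^2+C\mu^k\int_s^0\big((u^n_{k-1}-c'')^2+(u^n_k-c'')^2\big).
\]
By \eqref{eq:flat}, $\limsup_nX_k(c'')^2/\epsilon_n^2\le C\mu^{-k}$. This is a contradiction if $k$ is so large that $C\mu^{-k}<1/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
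Constants depend on $\la,A,\zeta$. The system is invariant under $x_0\mapsto-x_0$, so we may take the plus sign. Since $x_0'=(1-x_1)x_0$, we have $x_0(\tau)\ge\zeta e^{-C\tau}$ for $\tau\ge0$.

We first show that all components become positive. Let $u_j(t)=x_j(\ln t)/t$, and suppose $u_j(t)\le0$ for some $j\ge1$ and $t>1$. Since $u_j\exp(\int\mu^ju_{j+1})$ is non-decreasing, $u_j\le0$ on $[1,t]$. Thus $\Pi_{j-1}=u_{j-1}^2u_j\le0$ there, and the energy of the shells below $j$ does not decrease. It follows that $\zeta\le\|u(t)\|\le A/t$. Hence all $x_j$ are positive for $\tau\ge\tau_0:=\ln(A/\zeta)+1$.

Next we make this quantitative. Suppose that $s\ge\tau_0$ and $x_0\ge\kappa$ on $[s,s+1]$. For $j\ge1$ we have $x_j'\ge x_{j-1}^2-k_jx_j$ with $k_j=A\mu^{(3j+1)/2}+2^j$. Let $m_j$ be the minimum of $x_j$ on $[s+1-2^{-j},s+1]$. Integrating over intervals of length $1/k_j$ gives $m_j\ge m_{j-1}^2/(3k_j)$. Therefore
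\begin{equation}\label{eq:lower}
x_j(s+1)\ge\exp(-C2^j)\qquad\mbox{for all }j\ge0 .
\end{equation}

Set $r_j=x_j/\om_j$ and $\pi_j=\om_j^2\om_{j+1}$, with $\pi_{-1}=0$. The equations become
\[
\mu^{-j}\om_j^2\,r_j'=\pi_{j-1}(r_{j-1}^2-r_j)-\pi_jr_j(r_{j+1}-1).
\]
Our Lyapunov function is the series of non-negative terms
\[
V=\sum_{j\ge0}(2\mu)^{-j}\om_j^2\Big(\frac{r_j^2-1}2-\ln r_j\Big).
\]
By \eqref{eq:lower} with $s=\tau_0$, we have $V(\tau_0+1)\le C$. We differentiate the partial sum $V_N$ over $j\le N$ and collect the terms containing each $\pi_j$, using the identity
\[
\Big(z-\frac1z\Big)(r^2-z)-2(r^2-1)(z-1)=-(z-1)^2\Big(1+\frac{r^2}z\Big).
\]
The result is
\[
V_N'=-\sum_{j=1}^N2^{-j}\pi_{j-1}(r_j-1)^2\Big(1+\frac{r_{j-1}^2}{r_j}\Big)-2^{-N}\pi_N(r_N^2-1)(r_{N+1}-1).
\]
The last term, with its sign, is at most $C2^{-N}(r_N^2+r_{N+1})$. By \eqref{eq:CS} and \eqref{eq:apriori}, this tends to zero in $L^1_{\loc}$. Hence, for $\tau_0+1\le s\le\tau$,
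\begin{equation}\label{eq:V}
V(\tau)+\int_s^\tau\sum_{j\ge1}2^{-j}\pi_{j-1}(r_j-1)^2\le V(s)\le C .
\end{equation}
In particular $x_0\ge\kappa$ on $[\tau_0,\infty)$, so \eqref{eq:lower} holds for all $s\ge\tau_0$. The $j$th term of $V$ is then at most $C(2^{-j}+\mu^{-j})$. Thus the series converges uniformly over all the solutions and all $\tau\ge\tau_0+1$.

It remains to see that $V\to0$ uniformly. Otherwise there are solutions $x^n$ and times $\tau_n\to\infty$ with $V(\tau_n)\ge\epsilon>0$, and so $V\ge\epsilon$ on $[\tau_0+1,\tau_n]$. By \eqref{eq:V}, these intervals contain unit intervals over which the integral in \eqref{eq:V} tends to zero. After translation, a subsequence converges componentwise to a solution on a unit interval with $r_j\equiv1$ for $j\ge1$. The equation for $j=1$ gives $r_0\equiv1$. By the uniform convergence of the series, $V\to0$ on these intervals, which is a contradiction.
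\end{proof}

\end{document}
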